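\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bounding $|\zeta(\tfrac12+it)|$ at many points]{Bounding $|\zeta(\tfrac12+it)|$ at many points on the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent On the Riemann Hypothesis (RH), the best known bound for the zeta function on the critical line still has the shape found by Littlewood \cite{Lit} in 1924:
\begin{equation}
\label{Lit}
|\zeta(\tfrac12+it)|\le \exp\Big((C+o(1))\frac{\log t}{\log\log t}\Big).
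\end{equation}
Improving on \cite{RS,Sound}, Chandee and Soundararajan \cite{CS} obtained $C=\frac{\log 2}{2}=0.3465\ldots$ by inserting an extremal minorant into the explicit formula. Later work has affected only the lower order terms. Carneiro and Chandee \cite{CC} sharpened the error term, and Carneiro and Milinovich \cite{CM} found an expansion whose first two terms amount to
\begin{equation}
\label{CM}
|\zeta(\tfrac12+it)|\le \exp\Big(\frac{(\log 2)\log t}{2\log\log t-c+o(1)}\Big),\qquad c=2+4\log 2=4.77\ldots.
\end{equation}

These arguments depend only on the zeros near height $t$. Here we bound $\zeta$ at several points at once, and use RH also at heights given by the \emph{differences} of those points. This gives a theorem which contains the bound of \cite{CS}, and in which the leading constant falls as the number of points grows. We call a set of real numbers \emph{well spaced} if its distinct elements differ by at least $1$, and we write $\log^+x=\max(\log x,0)$.

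\begin{thm}
\label{main}
Assume RH. There are absolute constants $c_0<4$ and $c_1>0$ with the following property. Let $T$ be large, let $2\le H\le T$, and let $\cT\subset[T,2T]$ be a well spaced set of $R\ge1$ points, of diameter at most $H$. Put $Q=\min\big(R,(\log T/\log H)^2\big)$. Then
$$
\prod_{t\in\cT}|\zeta(\tfrac12+it)|^{1/R}\le \exp\Big(\frac{(\log 2)\log T}{2\log\log T+\log^+(c_1Q)-c_0}\Big).
$$
\end{thm}

The case $R=1$ improves the second term in \eqref{CM} for every large $t$. When $Q$ is a power of $\log T$ the gain is in the first term. Thus in every suitably short interval the constant $\frac{\log2}{2}$ can be almost halved, outside a set of measure $O((\log T)^2)$.

\begin{cor}
\label{short}
Assume RH. There is an absolute constant $c_2>0$ such that the following holds for fixed $0\le\delta<2$ and large $T$. In every subinterval of $[T,2T]$ of length $\exp(c_2(\log T)^{1-\delta/2})$ we have
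$$
|\zeta(\tfrac12+it)|\le \exp\Big(\frac{\log 2}{2+\delta}\,\frac{\log T}{\log\log T}\Big)
$$
outside a union of $O((\log T)^{\delta})$ intervals of length $1$.
\end{cor}

For sets with additive structure we can lower the leading constant with no restriction on the diameter.

\begin{thm}
\label{sumset}
Assume RH. For each $0<\eps\le1$ there is $c(\eps)>0$ such that the following hold when $T$ is large in terms of $\eps$.

\noindent (i). Let $\cA$ and $\cB$ be well spaced sets, each with at least $R$ elements. Suppose that $\cA+\cB$ lies in $[T,2T]$ and has diameter at most $H$, where $2\le H\le T$. Then
$$
|\zeta(\tfrac12+i(t_1+t_2))|\le\exp\Big(\frac{\frac14\log H+\eps\log T}{\log\log T}\Big)
$$
for all but a proportion at most $3R^{-c(\eps)/\log\log T}$ of the pairs $(t_1,t_2)\in\cA\times\cB$.

\noindent (ii). In any arithmetic progression in $[T,2T]$ with $N$ terms and common difference $d\ge1$, all but $O_\eps(N^{1-c(\eps)/\log\log T})$ of the terms $t$ satisfy
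$$
|\zeta(\tfrac12+it)|\le\exp\Big(\frac{\frac14\log d+\eps\log T}{\log\log T}\Big).
$$
\end{thm}

In particular, if $\log N/\log\log T\to\infty$ then \eqref{Lit} holds with $C=\frac14$ at almost all terms of \emph{every} such progression, and it holds with $C=0$ when $d=T^{o(1)}$. Finally, with no condition on structure or diameter, there is a further gain in the second term. (Our value of $c_0$ is only slightly below $4$.)

\begin{thm}
\label{global}
Assume RH. There is an absolute constant $A$ such that, for large $T$,
$$
|\zeta(\tfrac12+it)|\le \exp\Big(\frac{(\log 2)\log T}{2\log\log T-7/2}\Big)
$$
for all $t\in[T,2T]$ outside a union of at most $(\log T)^A$ intervals of length $1$.
\end{thm}

We do not reduce the leading constant for every individual $t$; the obstacle is described in Section 5. The true maximum is expected to be much smaller than any of these bounds, see \cite{FGH}.

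Mean value estimates show that large values are rare in $[T,2T]$ (see \cite{Sound}, and \cite{ABR} for recent work). For values of the size considered here, however, they allow an exceptional set whose measure is a power of $T$. Such a set could contain the whole of a short interval or a short progression. For mean values along a fixed progression see Li and Radziwi\l\l{} \cite{LR}.

Our proofs draw on several known ideas. The passage from large values to differences is Hal\'asz's method, as used by Hal\'asz and Tur\'an \cite{HT}. The inequality that we apply at the differences, Lemma \ref{onesided}, is of the kind used by Ihara \cite{Ihara} and by Drinfeld and Vl\u{a}du\c{t} \cite{DV} to limit the splitting of primes. In Theorem \ref{sumset} we combine it with the majorant principle (see Chapter 7 of \cite{Mont}).

\section{Proof of Theorem \ref{main}}

\noindent Throughout we assume RH, denote the non-trivial zeros by $\frac12+i\gamma$, and write $L=\log T$ and $x_+=\max(x,0)$. Upper bounds for $\log|\zeta|$ are understood to hold trivially at zeros.

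We start from a bound for $\log|\zeta(\frac12+it)|$ by a Dirichlet polynomial, which depends on an auxiliary measure. Call a finite real (possibly signed) measure $\psi$ on $\mathbb R$ \emph{admissible} if it has compact support, and if the function
$$
m(\beta)=\int e^{\beta a}\,d\psi(a)
$$
satisfies $m(0)=1$, $m'(0)=0$, and $m(\beta)>0$ for $-1\le\beta\le1$. We attach to $\psi$ the quantities
$$
G=\iint|a-b|\,d\psi(a)\,d\psi(b),\qquad W(v)=\iint(a+b-v)_+\,d\psi(a)\,d\psi(b),
$$
and
$$
I_j=\int_{-\infty}^{\infty}|W(v)|^je^{v/2}\,dv\qquad(j=1,2).
$$
The function $W$ is Lipschitz, vanishes for large positive $v$, and equals $-v$ for large negative $v$. Hence $0<I_j<\infty$, and the prime number theorem gives
\begin{equation}
\label{PNT}
\sum_{n}\frac{\Lambda(n)}{\sqrt n}|W(\log n-2h)|^j=(I_j+o(1))e^h\qquad(h\to\infty).
\end{equation}
The next two results are proved in Section 4.

\begin{prop}
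\label{mainprop}
Fix an admissible measure $\psi$ supported in $[-B,B]$. For each large $h$ there is a real function $w$ on $[0,\infty)$, vanishing on $[2h+2B,\infty)$, with the following properties. The implied constants depend only on $\psi$.

\noindent (i). If $T\ge e^h$ and $T\le t\le 2T$, then
\begin{align*}
\log|\zeta(\tfrac12+it)|\le{}& L\log 2\,\Big(\frac1{2h}-\frac{G}{4h^2}\Big)\\
&+\re\sum_{n}\frac{\Lambda(n)}{n^{1/2+it}}w(\log n)+O\Big(\frac{L}{h^3}+1\Big).
\end{align*}

\noindent (ii). For $v\ge-2h$ we have
$$
w(2h+v)=\frac{\log 2}{2h^2}W(v)+O\Big(\frac{(1+|v|)^3}{h^3}\Big).
$$

\noindent (iii). If $\psi$ is non-negative, then $0\le w(u)\le 1/u$ for $u>0$.
\end{prop}

\begin{lemma}
\label{measures}
There is an admissible measure for which $2-G+2\log I_1<4$, and there is one for which $4-G+2\log(I_2/8)<7/2$.
\end{lemma}

When $\psi$ is the unit mass $\delta_0$ at the origin, Proposition \ref{mainprop} is essentially Theorem 1 of \cite{CM}. We shall also need the explicit formula in the following form; see Theorem 5.12 of \cite{IK} or Lemma 2.2 of \cite{CS}.

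\begin{lemma}
\label{explicit}
Let $F$ be real, even, continuous and compactly supported. Suppose that $\widehat F(z)=\int F(u)e^{izu}\,du$ is $O((1+|z|)^{-2})$ in the strip $|\im z|\le1$. Then for real $t$
\begin{align*}
\sum_\gamma\widehat F(\gamma-t)={}&2\re\widehat F(t+\tfrac i2)+\frac1{2\pi}\int_{-\infty}^{\infty}\widehat F(y)\,\Omega(t+y)\,dy\\
&-2\sum_n\frac{\Lambda(n)}{\sqrt n}F(\log n)\cos(t\log n),
\end{align*}
where $\Omega(y)=\re\frac{\Gamma'}{\Gamma}(\frac14+\frac{iy}2)-\log\pi$.
\end{lemma}

By Stirling's formula we have, for all real $t$ and $y$,
\begin{equation}
\label{Stirling}
\Omega(t+y)=\log(2+|t|)+O(\log(2+|y|)).
\end{equation}
If $\widehat F$ is non-negative we may discard the zeros, and this bounds the sum over primes from above. Put $\Delta(u)=(1-|u|)_+$.

\begin{lemma}
\label{onesided}
Let $\lam\ge1$, and let $F(u)$ be either of the functions
$$
\Delta(u/\lam),\qquad \Delta(u)+\tfrac12\Delta(u-\lam)+\tfrac12\Delta(u+\lam).
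$$
Then for all real $\tau$ we have, with an absolute implied constant,
$$
\sum_n\frac{\Lambda(n)}{\sqrt n}F(\log n)\cos(\tau\log n)\le\frac12\log(2+|\tau|)+O\Big(1+\frac{e^{\lam/2}}{1+\tau^2}\Big).
$$
\end{lemma}

\begin{proof}
The two transforms are
$$
\frac{2(1-\cos\lam z)}{\lam z^2}\qquad\text{and}\qquad\frac{2(1-\cos z)(1+\cos\lam z)}{z^2}.
$$
In both cases $\widehat F(\tau+\frac i2)\ll e^{\lam/2}/(1+\tau^2)$. On the real line we have $0\le\widehat F(y)\le 8/y^2$ and $\frac1{2\pi}\int\widehat F(y)\,dy=F(0)=1$, so that $\int\widehat F(y)\log(2+|y|)\,dy\ll1$. Now use Lemma \ref{explicit} and \eqref{Stirling}, noting that the sum over zeros is non-negative.
\end{proof}

For a finite set $\cT$ of real numbers and $q>0$ define
$$
f_{\cT}(q)=\frac1{|\cT|}\sum_{t\in\cT}q^{-it}.
$$
Then $|f_\cT(q)|^2$ is the average of $\cos((t-t')\log q)$ over $t,t'\in\cT$. Suppose that $\cT$ is as in Theorem \ref{main}. Since it is well spaced,
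\begin{equation}
\label{spacing}
\frac1{R^2}\sum_{t,t'\in\cT}\frac1{1+(t-t')^2}\ll\frac1R.
\end{equation}
Averaging Lemma \ref{onesided} over $\tau=t-t'$ therefore gives, for either choice of $F$,
\begin{equation}
\label{meansquare}
\sum_n\frac{\Lambda(n)}{\sqrt n}F(\log n)|f_\cT(n)|^2\le\frac12\log H+O\Big(1+\frac{e^{\lam/2}}{R}\Big).
\end{equation}
Write $Z(\cT)=R^{-1}\sum_{t\in\cT}\log|\zeta(\frac12+it)|$. For $h\asymp\log L$, part (i) of Proposition \ref{mainprop} gives
\begin{equation}
\label{average}
Z(\cT)\le L\log2\,\Big(\frac1{2h}-\frac G{4h^2}\Big)+\sum_n\frac{\Lambda(n)}{\sqrt n}|w(\log n)f_\cT(n)|+O\Big(\frac L{h^3}\Big).
\end{equation}
We apply this inequality in two ways.

First let $\psi$ be the first measure of Lemma \ref{measures}, and fix $c_0$ with $2-G+2\log I_1<c_0<4$. Take $e^h=L/I_1$ and use only $|f_\cT(n)|\le1$. The error term in part (ii) of the Proposition contributes $O(e^h/h^3)$ to the sum over $n$. So by \eqref{PNT} that sum is at most $(\log2+o(1))L/(2h^2)$. Since $2h=2\log L-2\log I_1$, we find for large $T$ that
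\begin{equation}
\label{first}
Z(\cT)\le L\log2\,\Big(\frac1{2h}+\frac{2-G+o(1)}{4h^2}\Big)\le\frac{L\log2}{2\log L-c_0}.
\end{equation}

Next take $\psi=\delta_0$ and $e^h=L\sqrt Q$. As $1\le Q\ll L^2$, we again have $h\asymp\log L$. Let $j$ be an integer with $1\le j\le 2h+1$, and use \eqref{meansquare} with $\lam=j$ and the second choice of $F$. This function is non-negative, and it is at least $\frac14$ on $[j-\frac12,j+\frac12]$. By the Cauchy--Schwarz inequality and Chebyshev's estimate,
$$
\sum_{|\log n-j|\le1/2}\frac{\Lambda(n)}{\sqrt n}|f_\cT(n)|\ll e^{j/4}\sqrt{\log H}+\frac{e^{j/2}}{\sqrt R}\ll Le^{(j-2h)/4}.
$$
In the last step we used $e^h\log H\le L^2$ and $e^h\le L\sqrt R$, both of which follow from the definition of $Q$. Now $w(2h+v)$ is $O((1+|v|)^3/h^2)$, and it vanishes for $v\ge0$. Hence the sum over $n$ in \eqref{average} is
$$
\ll\frac L{h^2}\sum_{j\le 2h+1}(1+|j-2h|)^3e^{(j-2h)/4}\ll\frac L{h^2}.
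$$
It follows that, for some absolute constant $C_1$,
\begin{equation}
\label{second}
Z(\cT)\le\frac{L\log2}{2h}+O\Big(\frac L{h^2}\Big)\le\frac{L\log2}{2\log L+\log Q-C_1}.
\end{equation}
Together \eqref{first} and \eqref{second} prove Theorem \ref{main}, with $c_1=e^{c_0-C_1}$.

To deduce Corollary \ref{short}, choose $0<c_2\le1$ with $c_1c_2^{-2}\ge e^{c_0}$, and let $H=\exp(c_2L^{1-\delta/2})$. Suppose that an interval of length $H$ contained $R\ge c_2^{-2}L^\delta$ well spaced points at which the stated bound fails. For these points $Q=c_2^{-2}L^\delta$, so the denominator in Theorem \ref{main} is at least $(2+\delta)\log L$, a contradiction. Thus a maximal well spaced set of exceptions has $O(L^\delta)$ elements, and every exception lies within distance $1$ of that set.

\section{Proof of Theorems \ref{sumset} and \ref{global}}

\noindent We begin with part (i) of Theorem \ref{sumset}. Put
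$$
\eta=\frac{\eps}{10},\qquad h=\frac{\log L}{\eta},\qquad\lam=\frac{2h}{\eta},\qquad y=\frac{L^2}{(\log L)^4}.
$$
Let $w$ be given by Proposition \ref{mainprop} with $\psi=\delta_0$, and define
\begin{align*}
D(t)&=(1-\eta)(\log y)\sum_{y<n\le e^{2h}}\frac{\Lambda(n)}{\sqrt n}w(\log n)\cos(t\log n),\\
V(t)&=\sum_n\frac{\Lambda(n)}{\sqrt n}\Delta\Big(\frac{\log n}{\lam}\Big)\cos(t\log n).
\end{align*}
The terms $n\le y$ in part (i) of the Proposition contribute $O(\sqrt y)=o(L/\log L)$. So for large $T$ and $T\le t\le 2T$,
\begin{equation}
\label{zetaD}
\log|\zeta(\tfrac12+it)|\le\frac{D(t)}{(1-\eta)\log y}+\frac{\eta L}{\log L}.
\end{equation}

By part (iii) of the Proposition, for $y<n\le e^{2h}$ we have
$$
0\le(1-\eta)(\log y)w(\log n)\le1-\eta\le\Delta\Big(\frac{\log n}{\lam}\Big).
$$
Hence for each positive integer $k$ we may write
$$
D(t)^k=\sum_qd_k(q)q^{-it},\qquad V(t)^k=\sum_qv_k(q)q^{-it},
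$$
where $q$ runs over a finite set of positive rationals and $0\le d_k(q)\le v_k(q)$. Consider the moments
\begin{equation}
\label{moments}
M_k(\cA)=\frac1{|\cA|^2}\sum_{t,t'\in\cA}V(t-t')^k=\sum_qv_k(q)|f_\cA(q)|^2\ge0,
\end{equation}
and define $M_k(\cB)$ in the same way. Since $2|f_\cA f_\cB|\le|f_\cA|^2+|f_\cB|^2$, we have
\begin{equation}
\label{majorant}
\begin{split}
\frac1{|\cA||\cB|}\sum_{t_1\in\cA}\sum_{t_2\in\cB}D(t_1+t_2)^k&=\sum_qd_k(q)f_\cA(q)f_\cB(q)\\
&\le\tfrac12\big(M_k(\cA)+M_k(\cB)\big).
\end{split}
\end{equation}

We need the even moments of $V$, whereas Lemma \ref{onesided} bounds $V$ only from above. The key observation is that \eqref{moments} holds for odd exponents too, so that the negative values of $V$ are controlled by the positive ones. Let $\|\cdot\|_p$ denote the $L^p$ norm of a function of $t-t'$, taken with respect to the uniform probability measure on $\cA\times\cA$. For even $k\ge2$ we have $|V|^{k+1}=2V_+^{k+1}-V^{k+1}$. As $M_{k+1}(\cA)\ge0$, it follows that
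$$
\|V\|_k\le\|V\|_{k+1}\le2^{1/(k+1)}\|V_+\|_{k+1}.
$$
The set $\cA$ has diameter at most $H$. By Lemma \ref{onesided}, Minkowski's inequality and the estimate \eqref{spacing} for $\cA$,
$$
\|V_+\|_{k+1}\le\tfrac12\log H+O\big(1+e^{\lam/2}R^{-1/(k+1)}\big),
$$
with an absolute implied constant. The same argument applies to $\cB$.

Now let $k$ be the largest even integer with
$$
k+1\le\frac{2\log R}{\lam}=\frac{\eta^2\log R}{\log L}.
$$
If $k\ge2$, we have shown that the right side of \eqref{majorant} is at most $2(\frac12\log H+O(1))^k$. Recall that $\log H\le L$. For large $T$, the proportion of pairs with $D(t_1+t_2)>\frac12\log H+\eta L$ is therefore at most
$$
2\Big(\frac{\frac12\log H+O(1)}{\frac12\log H+\eta L}\Big)^k\le2(1+\eta)^{-k}.
$$
The bound $2(1+\eta)^{-k}$ is trivially valid if $k\le0$. Since $k>\eta^2\log R/\log L-3$ and $2(1+\eta)^3<3$, the proportion is in all cases at most $3R^{-c'(\eps)/\log L}$, where $c'(\eps)=\eta^2\log(1+\eta)$. For the remaining pairs, \eqref{zetaD} and $\eta\le\frac1{10}$ give
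\begin{align*}
\log|\zeta(\tfrac12+i(t_1+t_2))|&\le\frac{\frac12\log H+\eta L}{(1-\eta)(2-o(1))\log L}+\frac{\eta L}{\log L}\\
&\le\frac{\frac14\log H+2\eta L}{\log L}.
\end{align*}
This proves part (i), with any $0<c(\eps)\le c'(\eps)$.

For part (ii) let $R=\lfloor N^{\eps/2}\rfloor$. We may assume that $R\ge2$, since otherwise $N\ll_\eps1$. Then $N^{\eps/4}\le R\le\sqrt N$. Cover the progression by at most $2N/R^2$ blocks, each made of $R^2$ consecutive terms. A block with first term $t_0$ is the sum of the well spaced sets
$$
\{t_0+jd:\ 0\le j<R\}\qquad\text{and}\qquad\{jRd:\ 0\le j<R\},
$$
and each of its terms is represented exactly once. Its diameter $H=(R^2-1)d$ lies in $[2,T]$ and satisfies $\log H\le\log d+\eps\log(T+1)$. Apply part (i) to each block, with $\eps/2$ in place of $\eps$. The bound in part (ii) then holds with at most $6NR^{-c'(\eps/2)/\log L}$ exceptions. This proves Theorem \ref{sumset}, with $c(\eps)=\frac\eps4c'(\frac\eps2)$.

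\medskip

We turn to Theorem \ref{global}. Let $\psi$ be the second measure of Lemma \ref{measures}, and now fix $0<\eta<1$ so small that
$$
\frac4{\sqrt{1-\eta}}-G+2\log\frac{I_2}8<\frac72.
$$
Take $e^h=8L/I_2$ and $\lam=3h/\eta$. Let $\cT$ be any well spaced subset of $[T,2T]$ with at least $e^{\lam/2}$ elements. By \eqref{meansquare}, with $H=T$ and the first choice of $F$,
$$
\sum_{n\le e^{3h}}\frac{\Lambda(n)}{\sqrt n}|f_\cT(n)|^2\le\frac{L}{2(1-\eta)}+O(1).
$$
For large $T$ we have $W(\log n-2h)=0$ when $n>e^{3h}$. So the Cauchy--Schwarz inequality and \eqref{PNT} yield
$$
\sum_n\frac{\Lambda(n)}{\sqrt n}|W(\log n-2h)f_\cT(n)|\le\Big(\frac2{\sqrt{1-\eta}}+o(1)\Big)L.
$$
We insert this in \eqref{average}, using part (ii) of Proposition \ref{mainprop} as in the proof of \eqref{first}. For large $T$ the result is
$$
Z(\cT)\le L\log2\,\Big(\frac1{2h}+\frac{4(1-\eta)^{-1/2}-G+o(1)}{4h^2}\Big)\le\frac{L\log2}{2\log L-7/2}.
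$$
Hence a well spaced set of exceptions to the bound of Theorem \ref{global} has fewer than $e^{\lam/2}\ll L^{3/(2\eta)}$ elements. Taking a maximal such set completes the proof.

\section{Proof of Proposition \ref{mainprop}: A family of minorants}

\noindent Following Carneiro and Milinovich \cite{CM}, we minorize the Poisson kernel, deduce a bound for $-\re\zeta'/\zeta$, and integrate. For $\psi=\delta_0$ the minorants below are the extremal ones of \cite{CCM}, which are those used in \cite{CM}. Other choices of $\psi$ are not extremal in $L^1$, but they can make the sum over primes smaller.

Let $h>2B$ be large, and let $0<\beta\le1$. The entire function
$$
E(z)=2\int\cos((h+a)z)\,d\psi(a)
$$
is real on the real axis, and is $O(e^{h|\im z|})$ for $|\im z|\le1$. We have $E(z)^2=\int e^{izs}\,d\kappa(s)$, where $\kappa$ is the even measure defined by
$$
\int g\,d\kappa=\iint\big(g(2h+a+b)+g(-2h-a-b)+2g(a-b)\big)\,d\psi(a)\,d\psi(b).
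$$
Its total variation is $O(1)$. Put
$$
K_\beta=E(i\beta)^2=\int e^{\beta s}\,d\kappa(s)=\big(e^{\beta h}m(\beta)+e^{-\beta h}m(-\beta)\big)^2.
$$
Since $\psi$ is admissible, $m(\pm\beta)\gg1$ and $m(\pm\beta)=1+O(\beta^2)$. Therefore $K_\beta\gg1$ and
\begin{equation}
\label{K}
\frac1{K_\beta}=\frac{1+O(\beta^2)}{4\cosh^2\beta h}.
\end{equation}

Define
\begin{equation}
\label{Fdef}
F_\beta(u)=e^{-\beta|u|}-\frac1{K_\beta}\int e^{-\beta|u-s|}\,d\kappa(s),\qquad w(u)=\int_0^1F_\beta(u)\,d\beta.
\end{equation}
The function $F_\beta$ is even, continuous and $O(1)$. For $u\ge0$ we may write $e^{-\beta u}=K_\beta^{-1}\int e^{\beta(s-u)}\,d\kappa(s)$, and this gives
\begin{equation}
\label{Fsinh}
F_\beta(u)=\frac2{K_\beta}\int\sinh\big(\beta(s-u)_+\big)\,d\kappa(s).
\end{equation}
Thus $F_\beta(u)$ and $w(u)$ vanish for $u\ge2h+2B$. If $\psi$ is non-negative then so is $\kappa$, and \eqref{Fdef} and \eqref{Fsinh} show that $0\le F_\beta(u)\le e^{-\beta u}$. Integrating over $\beta$ proves part (iii).

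Taking Fourier transforms in \eqref{Fdef}, we find that
$$
\widehat F_\beta(z)=\frac{2\beta}{\beta^2+z^2}\Big(1-\frac{E(z)^2}{K_\beta}\Big),
$$
first for real $z$ and then for all $z$ by analytic continuation. So Lemma \ref{explicit} applies to $F_\beta$, and for real $y$ we have
\begin{equation}
\label{minorant}
\widehat F_\beta(y)\le\frac{2\beta}{\beta^2+y^2},\qquad|\widehat F_\beta(y)|\ll\frac{\beta}{\beta^2+y^2}.
\end{equation}
Let $T\ge e^h$ and $T\le t\le2T$. Then $\widehat F_\beta(t+\frac i2)\ll e^h/t^2\ll1$. By Lemma \ref{explicit}, \eqref{Stirling} and the second bound in \eqref{minorant}, uniformly in $\beta$,
$$
\sum_\gamma\widehat F_\beta(\gamma-t)=LF_\beta(0)-2\re\sum_n\frac{\Lambda(n)}{n^{1/2+it}}F_\beta(\log n)+O(1).
$$
On the other hand, the partial fraction expansion of $\zeta'/\zeta$ (Chapter 12 of \cite{Dav}) gives
$$
-\re\frac{\zeta'}{\zeta}(\tfrac12+\beta+it)=\frac L2-\sum_\gamma\frac{\beta}{\beta^2+(\gamma-t)^2}+O(1).
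$$
By the first bound in \eqref{minorant}, this is at most
$$
\frac L2(1-F_\beta(0))+\re\sum_n\frac{\Lambda(n)}{n^{1/2+it}}F_\beta(\log n)+O(1).
$$
We integrate over $0<\beta\le1$. As $\log|\zeta(\frac32+it)|\ll1$, we obtain
\begin{equation}
\label{integrated}
\begin{split}
\log|\zeta(\tfrac12+it)|\le{}& L\int_0^1\frac{1-F_\beta(0)}2\,d\beta\\
&+\re\sum_n\frac{\Lambda(n)}{n^{1/2+it}}w(\log n)+O(1).
\end{split}
\end{equation}
From \eqref{Fdef}, the definition of $\kappa$, and \eqref{K},
\begin{align*}
\frac{1-F_\beta(0)}2&=\frac{e^{-2\beta h}m(-\beta)^2+1-G\beta+O(\beta^2)}{K_\beta}\\
&=\frac1{e^{2\beta h}+1}-\frac{G\beta+O(\beta^2)}{4\cosh^2\beta h}.
\end{align*}
Since
\begin{equation}
\label{logtwo}
\int_0^\infty\frac{dx}{e^x+1}=\int_0^\infty\frac{x\,dx}{\cosh^2x}=\log2,
\end{equation}
the integral in \eqref{integrated} equals $(\frac1{2h}-\frac G{4h^2})\log2+O(h^{-3})$. This proves part (i).

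For part (ii), suppose first that $v\ge-h$. When $u=2h+v$, only the points $s=2h+a+b$ contribute to \eqref{Fsinh}. The number $z=(a+b-v)_+$ is $O(1+|v|)$ and is at most $h+2B$, so that $\sinh\beta z=\beta z+O(\beta^3(1+|v|)^3e^{\beta h})$. With \eqref{K} this gives
$$
F_\beta(2h+v)=\frac{\beta W(v)}{2\cosh^2\beta h}+O\big(\beta^3(1+|v|)^3e^{-\beta h}\big).
$$
Integrating over $\beta$ and using \eqref{logtwo}, we obtain the required estimate. If instead $-2h\le v<-h$, then $w(2h+v)$ and $W(v)/h^2$ are both $O(1)$, and the estimate is trivial. The Proposition follows.

\begin{proof}[Proof of Lemma \ref{measures}]
We first ignore the requirement of compact support. Let $\nu$ be an exponential distribution on $[0,\infty)$, and let $0\le\theta<e^{-2}$. Let $\mu$ be the first moment of $(1+\theta)\nu-\theta\delta_0$, and take $\psi$ to be the image of this measure under $s\mapsto\mu-s$. Then $\psi$ has total mass $1$ and first moment $0$, and $W(2\mu-z)=0$ for $z\le0$.

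For the first assertion let $\nu$ have mean $2$, and let $\theta>0$ be small. Then $\mu=2+2\theta$ and
$$
G=2(1+\theta)^2-4\theta(1+\theta)=2-2\theta^2.
$$
For $z\ge0$ we have
\begin{align*}
W(2\mu-z)={}&\theta^2z-2\theta(1+\theta)\big[z-2+2e^{-z/2}\big]\\
&+(1+\theta)^2\big[z-4+(z+4)e^{-z/2}\big].
\end{align*}
For $z>0$ the two expressions in square brackets are positive, of orders $\min(z^2,z)$ and $\min(z^3,z)$ respectively. So $W(2\mu-z)$ can be negative only when $z\ll\theta$, and there it is $O(\theta^3)$. Consequently
\begin{align*}
I_1=\int_{-\infty}^\infty W(v)e^{v/2}\,dv+O(\theta^4)&=4m(\tfrac12)^2+O(\theta^4)\\
&=e^{2+2\theta}(1-\theta)^2+O(\theta^4).
\end{align*}
It follows that
\begin{align*}
2-G+2\log I_1&=4+4\theta+2\theta^2+4\log(1-\theta)+O(\theta^4)\\
&=4-\tfrac43\theta^3+O(\theta^4),
\end{align*}
and we fix $\theta$ so that this is less than $4$.

For the second assertion let $\nu$ have mean $4$, and let $\theta=0$. Then $\mu=G=4$, and $W(8-z)=z-8+(z+8)e^{-z/4}$ for $z\ge0$. Substituting $z=4s$,
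\begin{align*}
I_2&=64e^4\int_0^\infty\big(s-2+(s+2)e^{-s}\big)^2e^{-2s}\,ds\\
&=64e^4\Big(\frac54-\frac{68}{27}+\frac{41}{32}\Big)=\frac{22}{27}e^4.
\end{align*}
Hence $4-G+2\log(I_2/8)=8-2\log\frac{108}{11}=3.431\ldots<\frac72$.

Finally, in each case replace $\nu$ by its normalized restriction to $[0,S]$, and adjust $\mu$ accordingly. We have $W(2\mu-z)\ll z$ for $z\geq 0$, uniformly in $S$. By dominated convergence $\mu$, $G$, $I_1$ and $I_2$ tend to their former values as $S\to\infty$, so the strict inequalities persist for large $S$. It remains to check that $m(\beta)>0$ for $|\beta|\le1$. This is clear when $\theta=0$. In the first case Jensen's inequality gives $\int e^{-\beta s}\,d\nu(s)\ge e^{-2}>\theta$, which suffices.
\end{proof}

\section{Discussion}

\noindent We end with some informal remarks on where the constants come from and where the method stops. The bound of \cite{CS} would be attained if the zeros near height $t$ were gathered in equal clusters at the points $t+(2j+1)\pi/\log x$, with $x$ about $L^2$. The primes near $x^j$ would then contribute $(-1)^{j-1}L/(j\log x)$ to $\log|\zeta(\frac12+it)|$, and $\log 2$ arises as $1-\frac12+\frac13-\cdots$. In other words, for every $j$ the terms $\Lambda(n)n^{-1/2-it}$ with $n$ near $x^j$ would add up to about $\pm L$. On average over a large sumset, \eqref{meansquare} allows these sums a total absolute value of only $L/2$. The worst case is that all of it falls near $x$. This replaces $\log2$ by $\frac12$, and explains the constant $\frac14$ in Theorem \ref{sumset}.

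In Corollary \ref{short} the relevant primes have size $x=L^{2+\delta}$. At an exceptional point the sum of $\Lambda(n)n^{-it}$ over such $n$ has size about $L\sqrt x=x^\sigma$, where $\sigma=\frac12+\frac1{2+\delta}$. The condition $\delta<2$ is therefore the condition $\sigma>\frac34$ that appears in the work of Hal\'asz and Tur\'an \cite{HT}.

One would most like to remove the exceptional sets, and so reduce $C$ in \eqref{Lit} for all $t$. By Proposition \ref{mainprop} it would be enough to save a power of $x$ in $\sum_{n\le x}\Lambda(n)n^{-it}$ throughout the range $L\le x\le L^3$. However, RH is known to give cancellation in this sum only when $x$ exceeds about $L^2$. The same threshold occurs in Ankeny's conditional bound \cite{Ank} for the least quadratic non-residue. Our arguments get past it through the factor $1/R$ attached to the pole in \eqref{meansquare}, and for a single point there is no such saving.

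\end{document}
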